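\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\huno}{\mathcal H^1}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\bC}{\mathbf C}

\title[Non-uniqueness of quasi-static crack growth]{Non-uniqueness for the quasi-static growth\\ of a brittle fracture: cascades of jumps\\ and divergence of the time discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the variational model of Francfort and Marigo, in its planar formulation with connected cracks, does not determine the evolution of the crack. In anti-plane shear there is a non-empty open set of smooth boundary data for which the crack starts through an infinite sequence of jumps, accumulating at the initiation time at a doubly exponential rate. This sequence has a phase which is not fixed by the data. Every phase occurs, so there is a continuum of quasi-static evolutions, and the time-discrete solutions have no limit as the time step tends to zero. The same holds in plane elasticity for the kinking of a straight crack under a tip field with a small non-zero mode II component.
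\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} brittle fracture, quasi-static evolution, non-uniqueness, crack kinking, energy release rate, time discretization.

\smallskip
\noindent{\bf 2020 Mathematics Subject Classification:} 74R10, 35R35, 49Q10, 35A02.}

\section{INTRODUCTION}

Griffith's theory \cite{Gri} tells when a crack advances along a given path. The variational model of Francfort and Marigo \cite{FM} is meant to predict the path as well. The first existence theorem for this model is due to Dal Maso and Toader \cite{DT}, for connected cracks in anti-plane shear. It was extended to plane elasticity in \cite{Ch}, and to cracks without topological restrictions in \cite{FL,DFT,FS}. All these proofs discretize time and extract a convergent subsequence. They leave two questions open. Does the model select a single evolution? Does the discretization converge without passing to a subsequence? Symmetries and accidental ties between minimizers give trivial counterexamples, but one could hope that these disappear under a small change of the data.

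In this paper we show that both answers are negative on an {\it open set of smooth data}. The same analysis describes what the model predicts when a crack has to {\it kink}.

The material is homogeneous and isotropic, with toughness $1$, and the initial crack is $K_0:=[-1,0]\times\{0\}$. We consider two problems.
\begin{itemize}
\item[(A)] {\it Anti-plane shear.} The body $\Om$ is the open triangle with vertices $(\pm1,0)$ and $(0,1)$, so that $K_0$ is a debonded part of its base. The bulk energy is $\int|\nabla u|^2dx$, and the boundary datum is a function $h\in C^2(\overline\Om)$.
\item[(B)] {\it Plane elasticity.} The body $\Om$ is the unit disc. The bulk energy is $\int\bC e(u)\cdot e(u)\,dx$, with $\bC$ isotropic and positive definite. The datum $h$ is the displacement of the singular crack-tip field with stress intensity factors $K_I$ and $K_{II}$.
\end{itemize}
Let $\K$ be the set of continua $K$ with $K_0\subset K\subset\overline\Om$ and $\ell(K):=\huno(K\setminus K_0)<\infty$. Let $E(K)$ be the least bulk energy in $\Om\setminus K$ of a displacement equal to $h$ on $\partial\Om\setminus K$. Under the boundary displacement $th$ the {\it total energy} is
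$$
\E(t,K):=t^2E(K)+\huno(K).
$$
As in \cite{DT,Ch}, a {\it quasi-static evolution} is a function $K\colon[0,T]\to\K$ such that
\begin{itemize}
\item[(i)] $K(0)=K_0$, and $K(t)$ is increasing in $t$;
\item[(ii)] $\E(t,K(t))\le\E(t,K)$ for every $K\in\K$ containing $K(t)$;
\item[(iii)] $\E(t,K(t))=\E(0,K_0)+\int_0^t2\tau E(K(\tau))\,d\tau$.
\end{itemize}
The {\it discrete evolution} $K_\delta$ with time step $\delta$ is constant on each interval $[i\delta,(i+1)\delta)$. There it is a minimizer of $\E(i\delta,\cdot)$ among the cracks containing the previous one, starting from $K_0$.

The {\it initiation time} $t_*$ is the last time at which $K_0$ minimizes $\E(t,\cdot)$ on $\K$. In case (A) the elastic solution for the datum $h$ and the crack $K_0$ has the expansion
$$
u(x)=u(0)+\kappa\, r^{1/2}\sin(\theta/2)+b\,x_1+o(r),\qquad x=re^{i\theta}.
$$
Let $\U$ be the set of all $h\in C^2(\overline\Om)$ such that $\kappa b\ne0$ and $K_0$ is the only minimizer of $\E(t_*,\cdot)$. The last condition just excludes {\it brutal initiation}, that is, the possibility of starting with a jump of positive length.

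Our main result is the following. We write $X\asymp Y$ if $X/Y$ lies between two positive constants depending only on the data.

\begin{theorem}\label{main}
The set $\U$ is open in $C^2(\overline\Om)$ and non-empty. In case {\rm(A)} assume $h\in\U$ and let $p:=3/2$. In case {\rm(B)} assume $0<|K_{II}|\le\e_0|K_I|$, for a suitable constant $\e_0>0$, and let $p:=2$. Let $q:=1/(p-1)$ and $T>t_*$.
\begin{itemize}
\item[(a)] Every quasi-static evolution satisfies $K(t)=K_0$ for $t\le t_*$. Moreover there are a unique number $\Lambda\in[1,p)$, called its phase, and times $t_n\searrow t_*$ such that
$$
t_n-t_*\asymp e^{-\Lambda p^n},\qquad \ell(K(t))\asymp e^{-q\Lambda p^n}\quad\hbox{for }t_n<t<t_{n-1},
$$
for all $n\ge n_0$, where $n_0$ depends only on the data.
\item[(b)] Every $\Lambda\in[1,p)$ is the phase of a quasi-static evolution.
\item[(c)] For every $\Lambda\in[1,p)$ there is a sequence $\delta_j\to0$ such that all limits of subsequences of $K_{\delta_j}$ have phase $\Lambda$. Hence $K_\delta$ does not converge as $\delta\to0$, however the discrete minimizers are chosen.
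\end{itemize}
\end{theorem}

Thus the jumps of the surface energy, which could not be excluded in \cite{DT}, do occur infinitely many times. At time $t_n$ the new length is multiplied by a factor of order $1/(t_n-t_*)$. At a given time $t$ close to $t_*$, the lengths of two evolutions with the same data can differ by a factor of order $1/(t-t_*)$ (Remark~\ref{spread}).

The mechanism is the following. Near the tip the problem is scale invariant, and the crack starts with a small copy of a shape which maximizes the energy released per unit length. We prove that such a shape is never polygonal, whereas a much longer optimal shape is nearly polygonal close to the tip. Therefore optimal shapes of very different sizes {\it cannot be nested}. Once a crack of length $L$ is present, irreversibility puts a penalty of order $L$ on every much longer crack. At time $t_*+s$ the best crack has length of order $s^q$ and gains an energy of order $s^{pq}$. So the crack waits until $s^{pq}\asymp L$, and then jumps to a length of order $L^{1/p}$. This recursion has no first term, and $\log\log(1/L)$ modulo $\log p$ remains free.

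The closest earlier work is by Chambolle, Francfort, and Marigo \cite{CFM1,CFM2}. They introduced the maximal energy release rate over connected extensions of a crack. Using the expansions of \cite{AL}, they showed that generically a crack cannot kink while growing continuously in time. Theorem~\ref{main} says what happens instead, and does not use those expansions. Crack initiation was studied in \cite{CGP}. We know of no earlier example in which uniqueness fails for an open set of data. Our tools include the dual formulation of \cite{DT,Ch,BCL}, the monotonicity formula used by Bonnet \cite{Bo}, and its biharmonic counterpart due to Labourie, Lemenant, and Nahon \cite{LLN}.

Connectedness of the cracks is used throughout, and we do not prove the result for the classes of \cite{FL,DFT,FS}. In case (B) we do not treat large ratios $K_{II}/K_I$, or data with a non-zero $T$-stress.

Sections~\ref{prel} and~\ref{mono} collect the properties of the stress potentials. The scale invariant problem is studied in Sections~\ref{opt}--\ref{nest}, and it is compared with the problem in $\Om$ in Section~\ref{body}. Theorem~\ref{main} is proved in Section~\ref{cascade}.

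\section{NOTATION AND PRELIMINARIES}\label{prel}

The two cases are treated together by means of stress potentials. Let $N:=(-\infty,0]\times\{0\}$ and $e_1:=(1,0)$. In case (A) we set
$$
m:=1,\qquad \Pi:=\{x_2\ge0\},\qquad \sigma(w):=(-\partial_2w,\partial_1w),
$$
while $\bC$ is the identity and $e(u):=\nabla u$. In case (B) we set
$$
m:=2,\qquad\Pi:=\R^2,\qquad\sigma(w):={\rm cof}\,\nabla^2w.
$$
For $U\subset\R^2$ let
$$
\langle v,w\rangle_U:=\int_{U\cap\Pi}\bC^{-1}\sigma(v)\cdot\sigma(w)\,dx,\qquad\|w\|_U^2:=\langle w,w\rangle_U,
$$
and omit $U$ if $U=\R^2$. In case (B), $\langle v,w\rangle$ is a fixed multiple of $\int\Delta v\,\Delta w\,dx$ if $v$ has compact support. In case (A) potentials are extended evenly in $x_2$, and a set on which they vanish is tacitly joined with its mirror image. Lengths are always measured in $\Pi$. The letters $c$ and $C$ denote positive constants.

A {\it barrier} is a non-empty closed set $A\subset\R^2$ such that $A\cup\{\infty\}$ is connected. Let $W(A)$ be the space of all $w\in H^m_{loc}(\R^2)$ such that $\chi w\in H^m_0(\R^2\setminus A)$ for every $\chi\in C_c^\infty(\R^2)$. Let $X(A):=\{w\in W(A):\|w\|<\infty\}$. Every circle centred at a point $x\in A$ meets $A$. Integrating along these circles we obtain
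\begin{equation}\label{poinc}
\int_U|\nabla^jw|^2dx\le Cr^{2(m-j)}\int_U|\nabla^mw|^2dx\qquad(w\in W(A),\ j\le m)
\end{equation}
for $U=B_r(x)$ and for $U=B_{2r}(x)\setminus B_r(x)$. Hence $X(A)$ is a Hilbert space in which the functions with compact support are dense.

A {\it solution for $A$} is a function $w\in W(A)$ with $\Delta^mw=0$ outside $A$. Equivalently, $\langle w,z\rangle=0$ for all $z\in W(A)$ with compact support. In particular the only solution in $X(A)$ is $0$. We write $A_j\to A$ for local Hausdorff convergence, and $w_j\to w$ for strong convergence in $H^m_{loc}(\R^2)$.

\begin{lemma}\label{compact}
Let $A_j$ be barriers meeting a fixed disc, and let $w_j$ be solutions for $A_j$ with $\|w_j\|_{B_r}$ bounded for every $r$. Then, up to a subsequence, $A_j\to A$ and $w_j\to w$, where $w$ is a solution for the barrier $A$.
\end{lemma}

\begin{proof}
We may assume that $A_j\to A$ and, by \eqref{poinc}, that $w_j$ converges weakly to some $w$. For every large disc $B$ the sets $(A_j\cap\overline B)\cup\partial B$ are connected. By \v Sver\'ak's theorem \cite{Sv}, weak limits of functions in $H^1_0(B\setminus A_j)$ then belong to $H^1_0(B\setminus A)$. We apply this to $\chi w_j$ and, if $m=2$, to its gradient. An $H^2$ function which vanishes on a closed set, and whose gradient vanishes quasi-everywhere on it, belongs to $H^2_0$ of the complement \cite[Theorem 9.1.3]{AH}. Hence $w\in W(A)$, and $w$ is a solution. Strong convergence follows from $\langle w_j,\chi w_j\rangle=0=\langle w,\chi w\rangle$.
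\end{proof}

In the definition of $E(K)$ the boundary condition means that $u-h$, extended by $0$ outside $\Om$, belongs to $H^1_{loc}(\R^2\setminus(K\cup N))$. Let $W_\Om(K)$ be the closure in $H^m(\Om)$ of the smooth functions vanishing near $K$. The {\it energy released} by $K$ is $R(K):=E(K_0)-E(K)$. The next lemma is the duality of \cite{DT,Ch} in the form that we need.

\begin{lemma}\label{dual}
The stress of the elastic solution for $K_0$ is $\sigma(f)$ for some $f\in W_\Om(K_0)$, and
$$
R(K)=\min\{\|\phi\|_\Om^2:f-\phi\in W_\Om(K)\}.
$$
Moreover $R$ is continuous on $\K$ for the Hausdorff metric.
\end{lemma}

\begin{proof}
The strains of the admissible differences $u-h$ are orthogonal to $\sigma(W_\Om(K))$ in $L^2(\Om)$. Conversely, take a field orthogonal to this space and extend it by $0$. It satisfies the compatibility condition in $\R^2\setminus(K\cup N)$, whose components are simply connected. So it equals $e(z)$ for some $z$. Since $\R^2\setminus(\overline\Om\cup N)$ is connected, we may subtract a constant or a rigid motion and assume $z=0$ there. Thus the field is an admissible strain.

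It follows that the stress of the minimizer is the projection of $\bC e(h)$ onto $\sigma(W_\Om(K))$ for the complementary energy. As $W_\Om(K)\subset W_\Om(K_0)$, the formula follows from Pythagoras' theorem.

Let $K_j\to K$. Smooth functions vanishing near $K$ belong to $W_\Om(K_j)$ for large $j$. The argument of Lemma~\ref{compact}, applied to extensions across $\partial\Om$, shows that weak limits of elements of $W_\Om(K_j)$ belong to $W_\Om(K)$. Hence $R(K_j)\to R(K)$.
\end{proof}

We use Go\l\c ab's theorem in the form \cite[Theorem 5.1]{DT}: on continua, the length inside an open set is lower semicontinuous. We also use the existence result of \cite[Section 7]{DT}. It states that discrete evolutions exist, that every sequence $K_{\delta_j}$ with $\delta_j\to0$ has a subsequence converging for every $t$, and that every such limit is a quasi-static evolution. For the load $th$ its proof involves the elastic problem only through the continuity and monotonicity of $R$, so it covers both (A) and (B).

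The {\it tip fields} are the following solutions for $N$, and their images under rigid motions. For $|\theta|<\pi$, in case (A) $a=k\,r^{1/2}\cos\frac\theta2$. In case (B) $a=r^{3/2}\psi_a(\theta)$, where
\begin{equation}\label{tip}
\begin{aligned}
\psi_a&=k_1\big(\cos\tfrac\theta2+\tfrac13\cos\tfrac{3\theta}2\big)-k_2\big(\sin\tfrac\theta2+\sin\tfrac{3\theta}2\big)\\
&=\tfrac43\cos^2\tfrac\theta2\,\big(k_1\cos\tfrac\theta2-3k_2\sin\tfrac\theta2\big),
\end{aligned}
\end{equation}
and $(k_1,k_2)$ is a fixed multiple of $(K_I,K_{II})$. If $a\neq0$, then $\psi_a$ has no double zero in $(-\pi,\pi)$. The energy release rate for straight growth is $J(a):=\|a(\cdot-e_1)-a\|^2$. By Irwin's formula it equals $c_0k^2$, respectively $c_0(k_1^2+k_2^2)$, with $c_0>0$.

\section{PROPERTIES OF THE STRESS POTENTIALS}\label{mono}

In this section we recall the monotonicity formulas of \cite{Bo} for $m=1$ and of \cite{LLN} for $m=2$. We include the proof, because we need estimate (b) below. The {\it rescalings} of $w$ at $x$ are the functions $\varrho^{1/2-m}w(x+\varrho\,\cdot)$.

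\begin{theorem}\label{monot}
Let $w$ be a solution for a barrier $A$, let $x\in A\cap\Pi$, and assume $\|w\|^2_{B_r(x)}=O(r)$ as $r\to\infty$. There is a continuous non-decreasing function $\Phi(r)=\Phi(w,x,r)$, invariant under rescalings and continuous under convergence of solutions, with the following properties.
\begin{itemize}
\item[(a)] $0\le\Phi(r)\le Cr^{-1}\|w\|^2_{B_{2r}(x)}$.
\item[(b)] For every $\e>0$ there is $\lambda$, depending only on $\e$, such that
$$r^{-1}\|w\|^2_{B_r(x)}\le C\Phi(\lambda r)+\e\,\Phi(\infty).$$
\item[(c)] If $\Phi$ is a positive constant, then $A$ is a half-line with end-point $x$ and $w$ is a tip field.
\item[(d)] For a tip field $a$ with vertex $x$, $\Phi$ is a constant $\Phi(a)$. It equals $J(a)$ in case {\rm(A)} and $c_0(k_1^2+3k_2^2)$ in case {\rm(B)}.
\end{itemize}
\end{theorem}

\begin{proof}
Write $w(x+e^{\tau+i\theta})=e^{(m-1/2)\tau}\psi(\tau,\theta)$ and $\partial:=d/d\tau$. Let $P$, $U$, $V$ be the integrals in $\theta$ of $\psi^2$, $\psi_\tau^2$, $\psi_\theta^2$. Up to a normalizing factor we define, as distributions in $\tau$,
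\begin{align*}
\Phi&:=\tfrac12(1+\partial)P&&(m=1),\\
\Phi&:=(3+2\partial)U+(1+\partial)V+(1+\partial)\big(\tfrac34-\tfrac12\partial-\tfrac12\partial^2\big)P&&(m=2).
\end{align*}
In these variables $\Delta^m$ acts on $\psi$, up to a weight, as $(\partial+\frac12)^2+\partial_\theta^2$ or as $((\partial+\frac32)^2+\partial_\theta^2)((\partial-\frac12)^2+\partial_\theta^2)$. Testing the equation with $\chi(\tau)e^{-\tau}w$ and integrating by parts gives, respectively,
\begin{align*}
\partial\Phi&=\int\big(\psi_\tau^2+\psi_\theta^2-\tfrac14\psi^2\big)\,d\theta,\\
\partial\Phi&=\int\big(\psi_{\tau\tau}^2+2\psi_{\tau\theta}^2+\tfrac12\psi_\tau^2+\psi_{\theta\theta}^2-\tfrac52\psi_\theta^2+\tfrac9{16}\psi^2\big)\,d\theta.
\end{align*}
Cut each circle at a point of $A$, and expand $\psi$ in the functions $e^{ij\theta}$ with $j\in\mathbb Z+\frac12$. The terms without $\tau$-derivatives give the multipliers $j^2-\frac14$ and $(j^2-\frac14)(j^2-\frac94)$, which are non-negative. So $\Phi$ is continuous and non-decreasing. Averaging $\Phi$ against a smooth kernel gives its continuity with respect to $w$ and, by \eqref{poinc}, the upper bound in (a).

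If $\Phi$ is constant, then $\psi_\tau=0$ and only the frequencies $|j|<m$ occur. So $w$ is a tip field for some half-line. If $w\ne0$, it does not vanish to order $m$ at any point off this half-line. Thus $A$ is contained in the half-line, and coincides with it because $A$ meets every circle. This proves (c). For tip fields the definitions give $\frac\pi2k^2$ and $\frac{4\pi}3(k_1^2+3k_2^2)$, which proves (d).

We have $\frac34-\frac12\partial-\frac12\partial^2=\frac12(\alpha-\partial)(\alpha+1+\partial)$ with $\alpha=(\sqrt7-1)/2$. So the operator acting on $P$ has a non-negative integrable fundamental solution $\zeta$, which is $O(e^{-\tau})$ at $+\infty$ and satisfies $(1+\partial)\zeta\ge0$. By \eqref{poinc}, $e^\tau(P+U+V)$ is integrable at $-\infty$, and the means of $P+U+V$ on unit intervals are bounded at $+\infty$. We can therefore convolve the definition of $\Phi$ with $\zeta$, and we obtain
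$$
0\le P\le\zeta*\Phi .
$$
Since $\Phi$ is monotone and bounded above, letting $\tau\to-\infty$ shows that $\Phi\ge0$. Caccioppoli's inequality bounds $r^{-1}\|w\|^2_{B_r(x)}$ by $C\sup\{P(\tau):\tau\le\log 2r\}$, and (b) follows.
\end{proof}

By Lemma~\ref{compact}, the rescalings of $w$ have limits as $\varrho\to0$ ({\it blow-ups}) and as $\varrho\to\infty$ ({\it blow-downs}). For these limits $\Phi$ is constant, equal to $\Phi(0+)$ or to $\Phi(\infty)$. So each of them is either $0$ or a tip field, and in the latter case the limit barrier is a half-line.

\section{OPTIMAL EXTENSIONS OF A HALF-LINE}\label{opt}

In this section and in the next two we fix a tip field $a$ for $N$ with $J(a)=1$. In case (A) we take $a\ge0$. In case (B) we put $\nu:=k_2/k_1$, so that
\begin{equation}\label{Phia}
\Phi(a)=\frac{1+3\nu^2}{1+\nu^2}.
\end{equation}

Let $\A$ be the set of closed connected sets $A$, with $N\subset A\subset\Pi$, such that $A\setminus N$ is bounded and $\ell(A):=\huno(A\setminus N)<\infty$. For $A\in\A$ let $\phi_A$ be the element of least norm among the $\phi\in X(N)$ with $a-\phi\in W(A)$. We set
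$$
w_A:=a-\phi_A,\qquad G(A):=\|\phi_A\|^2 .
$$
Then $\phi_A$ is orthogonal to $X(A)$, and $w_A$ is the only solution for $A$ with $\|w_A-a\|<\infty$. For $A\subset A'$ Pythagoras' theorem gives
\begin{equation}\label{pyth}
\begin{aligned}
G(A')-G(A)&=\|w_{A'}-w_A\|^2\\
&=\min\{\|z\|^2:z\in X(A),\ w_A-z\in W(A')\}.
\end{aligned}
\end{equation}
We have $G(\varrho A)=\varrho\,G(A)$ for $\varrho>0$. For $d\ge0$ we have $w_{A+de_1}=w_A(\cdot-de_1)$, and \eqref{pyth} applied to $N+de_1\subset A+de_1$ gives
\begin{equation}\label{transl}
G(A+de_1)=G(A)+d,\qquad \ell(A+de_1)=\ell(A)+d.
\end{equation}
The blow-down of $w_A$ is $a$. By Theorem~\ref{monot}, for $x\in A$ and $r>0$,
\begin{equation}\label{morrey}
\Phi(w_A,x,r)\le\Phi(w_A,x,\infty)=\Phi(a),\qquad\|w_A\|^2_{B_r(x)}\le Cr.
\end{equation}

The following lemma is a form of Betti's reciprocity.

\begin{lemma}\label{recip}
Let $A_1,A_2\in\A$ meet the disc $\overline B_r(x)$ and coincide outside it, with $x_2=0$ in case {\rm(A)}. Let $w_i:=w_{A_i}$, and let $\chi\in C_c^\infty(\R^2)$ be equal to $1$ near the disc. Then
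\begin{equation}\label{betti}
G(A_1)-G(A_2)=\B(w_1,w_2):=\langle\chi w_1,w_2\rangle-\langle w_1,\chi w_2\rangle.
\end{equation}
Moreover $\|w_1-w_2\|^2\le Cr$ and
\begin{equation}\label{local}
|G(A_1)-G(A_2)|\le C\sqrt r\,\|w_1\|_{B_{4r}(x)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=w_2-w_1=\phi_{A_1}-\phi_{A_2}$. The function $(1-\chi)z$ belongs to $X(A_1)\cap X(A_2)$, so it is orthogonal to both $\phi_{A_i}$. Hence $\|z\|^2=\langle z,\chi z\rangle$ and, since $\langle a,\chi z\rangle=0$,
$$
G(A_1)-G(A_2)=\langle\phi_{A_1}+\phi_{A_2},\chi z\rangle=-\langle w_1+w_2,\chi z\rangle.
$$
As $\langle w_i,\chi w_i\rangle=0$, this is \eqref{betti}. The estimates follow from \eqref{poinc} and \eqref{morrey}, taking $\chi$ supported in $B_{2r}(x)$.
\end{proof}

By Lemma~\ref{compact} and by \eqref{betti} with $A_2=N$, both $w_A$ and $G(A)$ are continuous along sequences $A_j\to A$ for which the sets $A_j\setminus N$ are uniformly bounded.

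The components $\Gamma_i$ of $A\setminus N$ are at most countable, and the closure of each of them contains a point $y_i\in N$ (see the proof of \cite[Lemma 5.4]{DT}). Writing $\ell_i:=\huno(\Gamma_i)$, we have $\Gamma_i\subset\overline B_{\ell_i}(y_i)$ and $\sum_i\ell_i=\ell(A)$.

\begin{lemma}\label{far}
We have $G(A)\le C\ell(A)$. For every $\e>0$ there is $r_\e$, independent of $a$ and $A$, such that the union $A^\circ$ of $N$ and of the components $\Gamma_i$ with $|y_i|\le r_\e\ell(A)$ satisfies
$$
G(A)-G(A^\circ)\le\e\,(\ell(A)-\ell(A^\circ)).
$$
\end{lemma}

\begin{proof}
Assume $\ell(A)=1$, and add the components one at a time, starting from $N$ or from $A^\circ$. Let $w$ be the solution before $\Gamma_i$ is added. By \eqref{pyth}, with $z$ equal to a cut-off of $w$, this step increases $G$ by at most $C\|w\|^2_{B_{2\ell_i}(y_i)}$. By \eqref{morrey} this is at most $C\ell_i$. Summing, and using the continuity of $G$, we obtain the first assertion.

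It follows that $\|w-a\|\le C$ at every step. For large $|y_i|$ and $r=|y_i|^{1/2}$, Theorem~\ref{monot}(a) then gives
$$
\Phi(w,y_i,r)\le C(r/|y_i|+1/r)\le C|y_i|^{-1/2}.
$$
By Theorem~\ref{monot}(b), the step increases $G$ by at most $\e\ell_i$ if $|y_i|$ is large enough.
\end{proof}

Following \cite{CFM2}, we consider the {\it maximal energy release rate}. We also introduce the corresponding {\it deficit}:
$$
\gamma:=\sup_{A\in\A,\ A\ne N}\frac{G(A)}{\ell(A)},\qquad D(A):=\gamma\,\ell(A)-G(A)\ge0.
$$
By \eqref{transl} and Lemma~\ref{far}, $1\le\gamma<\infty$. A set $A\ne N$ is {\it optimal} if $D(A)=0$. Unless otherwise stated, $A^\circ$ refers to $\e=1/2$, so that
\begin{equation}\label{circ}
D(A^\circ)+\tfrac12(\ell(A)-\ell(A^\circ))\le D(A).
\end{equation}

\begin{corollary}\label{exist}
If $\ell(A_j)=1$ and $D(A_j)\to0$, then, up to a subsequence, $A_j^\circ\to A$ and $w_{A_j}\to w_A$, where $A$ is optimal and $\ell(A)=1$. In particular optimal sets exist.
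\end{corollary}

\begin{proof}
By \eqref{circ}, $G(A_j^\circ)\to\gamma$. A limit $A$ of $A_j^\circ$ has $G(A)=\gamma$ by continuity, and $\ell(A)\le1$ by Go\l\c ab's theorem. So $A$ is optimal and $\ell(A)=1$. Finally $\|w_{A_j}-w_{A_j^\circ}\|\to0$ by \eqref{pyth}.
\end{proof}

\section{BEHAVIOUR NEAR THE INITIAL TIP}\label{tipsec}

In this section we prove that a long, almost optimal extension unloads the tip of $N$ completely.

\begin{theorem}\label{unload}
In case {\rm(B)} assume that $|\nu|$ is small enough. Let $A_j\in\A$ satisfy $\ell(A_j)\to\infty$ and $D(A_j)\to0$. Then $w_{A_j}\to0$, and no subsequence of $A_j$ converges to $N$.
\end{theorem}

We first show that the tip is shielded by a definite amount.

\begin{lemma}\label{shield}
There are $\vartheta<1$ and $r_0>0$, independent of $a$, such that $\Phi(w_A,0,r_0\ell(A))\le\vartheta\,\Phi(a)$ whenever $G(A)\ge\frac12\ell(A)>0$.
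\end{lemma}

\begin{proof}
Otherwise there are normalized tip fields $a_j\to a$ and corresponding sets $A_j$ with $\ell(A_j)=1$, $G(A_j)\ge\frac12$, and $\Phi(w_{A_j},0,1/j)\ge(1-1/j)\Phi(a_j)$. By \eqref{morrey}, every limit of $w_{A_j}$ has $\Phi$ constant and equal to $\Phi(a)$. Hence $A_j\to N$ by Theorem~\ref{monot}(c). Lemma~\ref{far} with $\e=\frac14$ now gives $G(A_j)\le G(A_j^\circ)+\frac14\to\frac14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unload}]
We require that $\vartheta\,\Phi(a)<1$. This is automatic in case (A), and holds for small $|\nu|$ by \eqref{Phia}. Let $(A,w)$ be the limit of a subsequence of $(A_j,w_{A_j})$, and suppose that $w\ne0$ or $A=N$. By Lemma~\ref{shield}, $\Phi(w,0,\infty)\le\vartheta\,\Phi(a)$. In both cases a blow-down of $(A,w)$ is $(N,a')$, where $a'$ is a tip field, possibly zero, with
$$
J(a')\le\Phi(a')<1.
$$
Replacing $A_j$ by $A_j/\varrho_j$, with $\varrho_j\to\infty$ slowly, we may assume that $A_j\to N$ and $w_{A_j}\to a'$, and we still have $D(A_j)\to0$.

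We translate the whole crack and then retract the tip. Let $A_j^1:=A_j+e_1$. Let $\Sigma_j$ be the shortest arc of $\Pi\cap\partial B_2$ containing $A_j^1\cap\partial B_2$. These arcs shrink to the point $(-2,0)$. The set
$$
A_j^2:=N\cup(A_j^1\setminus B_2)\cup\Sigma_j
$$
belongs to $\A$, converges to $N$, and satisfies $\ell(A_j^2)\le\ell(A_j)+o(1)$. We have $w_{A_j^1}\to a'(\cdot-e_1)$. By Lemma~\ref{recip}, every limit of $w_{A_j^2}$ is a solution for $N$ at finite distance from $a'$, so it equals $a'$. Therefore
$$
G(A_j^1)-G(A_j^2)\to\B(a'(\cdot-e_1),a')=J(a'),
$$
where the last equality is \eqref{betti} for the field $a'$ and the sets $N+e_1$ and $N$. By \eqref{transl},
$$
0\le D(A_j^2)\le D(A_j)-1+J(a')+o(1),
$$
which contradicts $J(a')<1$.
\end{proof}

\section{OPTIMAL EXTENSIONS CANNOT BE NESTED}\label{nest}

From now on we assume in case (B) that $0<|\nu|\le\e_0$, with $\e_0$ small. The main result of this section is the following theorem.

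\begin{theorem}\label{nonnest}
There are $M>1$ and $\eta>0$ such that, for all $A\subset A'$ in $\A$,
$$
D(A)\le\eta\,\ell(A)\quad\hbox{and}\quad\ell(A')\ge M\ell(A)\quad\Longrightarrow\quad D(A')\ge\eta\,\ell(A).
$$
\end{theorem}

We call $A\in\A$ {\it polygonal} if it is the union of $N$ and finitely many segments. We regard such a set as a finite graph with one unbounded edge, and call its end-points {\it leaves}.

\begin{proposition}\label{poly}
No optimal set is polygonal.
\end{proposition}

We use the classical formulas for the derivative of $G(({\rm id}+\e Y)A)$ at $\e=0$. Here $Y$ is a smooth vector field supported in a disc where $A$ is a segment, with normal $n$. If the disc contains no leaf, Hadamard's formula gives a non-zero multiple of
$$
\int_A\big((\partial_n^mw_A^+)^2-(\partial_n^mw_A^-)^2\big)\,Y\cdot n\,d\huno .
$$
So on every edge of an optimal set which lies in the interior of $\Pi$ and not in $N$ we have
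\begin{equation}\label{hadamard}
(\partial_n^mw_A^+)^2=(\partial_n^mw_A^-)^2.
\end{equation}
In case (B), suppose that the disc contains a leaf, where the blow-up of $w_A$ is the tip field $a'$. If $Y$ is constant near the leaf, with tangential and normal components $Y_1$ and $Y_2$, one has to add the $J$-integral term (see \cite{HB,CFM1})
\begin{equation}\label{Jint}
J(a')\,Y_1-2c_0k_1'k_2'\,Y_2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{poly} in case {\rm(A)}]
We first show that $\gamma>1$, using the forked crack of \cite{Sm}. The map $F(\xi):=\xi^{3/4}(\xi-1)^{1/4}$ sends $\mathbb C\setminus(-\infty,1]$ conformally onto the complement of $N$ and of two segments. These start at $0$, at angles $\pm\pi/4$, and have length $3^{3/4}/4$. For this set $A$ we have $w_A=k\,{\rm Re}\,(F^{-1}(x)-1)^{1/2}$, and $F^{-1}(x)-1=x-\frac34+O(1/|x|)$. Thus $w_A-a(\cdot-\frac34e_1)=O(|x|^{-3/2})$. Using \eqref{betti} with larger and larger cut-off functions we get $G(A)=G(N+\frac34e_1)=\frac34$. Hence $\gamma\ge3^{1/4}$, and no optimal set lies in the $x_1$-axis.

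Let now $A$ be optimal and polygonal, and let $O$ be the unbounded component of the complement of $A$ and of its mirror image. By the maximum principle the continuous function $w:=w_A$ is positive in $O$ and zero elsewhere. Some edge off the axis lies in $\partial O$. Let $\rho$ be the reflection in the line containing it. By \eqref{hadamard} and Hopf's lemma both sides of the edge lie in $O$, and $w$ and $w\circ\rho$ have the same Cauchy data on it. So $w=w\circ\rho$ on a component $O'$ of $O\cap\rho(O)$. At a point of $O\cap\partial O'$ we would have $w=w\circ\rho=0$, which is impossible. Hence $O'=O$, and $O=\rho(O)$. Outside a large disc the complement of $O$ is $N$, so $\rho$ is the reflection in the $x_1$-axis. This contradicts the choice of the edge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poly} in case {\rm(B)}]
Let $A$ be optimal and polygonal, with $\ell(A)=1$, and let $w:=w_A$.

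\smallskip
{\it Step 1: $A=N\cup[0,e^{i\omega}]$ for some $|\omega|<\pi$.}
If $x\in A$ is not a leaf, the blow-up of $A$ at $x$ is not a half-line. So $\|w\|^2_{B_r(x)}=o(r)$. By \eqref{local}, a change of $A$ inside $\overline B_r(x)$ changes $G$ by $o(r)$. It follows that $A$ has no cycle, since we could remove a short piece of it. It has no corner of order two outside $N$ either, since we could cut that corner. The origin is not a leaf, by Theorem~\ref{unload} applied to the sets $jA$.

At a leaf $x$ with tip field $a'$, optimality and \eqref{Jint} give $J(a')=\gamma$. Therefore
\begin{equation}\label{pinch}
1\le\gamma=J(a')\le\Phi(w,x,0+)\le\Phi(w,x,\infty)=\Phi(a).
\end{equation}
If $\e_0$ is small, there is only one leaf. Otherwise take a sequence of counterexamples with $\nu\to0$, and translate and rescale so that two leaves are the origin and a point of the unit circle. By \eqref{Phia} and \eqref{pinch}, the limit solution has $\Phi\equiv1$ at two distinct points. By Theorem~\ref{monot}(c) the limit barrier is a half-line having both of them as end-point, which is absurd.

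A tree with one leaf and one unbounded edge is a simple arc. Its only possible corner is the origin, and the claim follows.

\smallskip
{\it Step 2: $\omega\ne0$, $\cos\omega>\frac13$, and $|\sin\omega|\le2|\nu|$.}
If $\omega=0$, then $w=a(\cdot-e_1)$, which satisfies \eqref{hadamard}. By \eqref{Jint}, a normal displacement of the leaf changes $G$ to first order, because $k_1k_2\ne0$. It does not change the length to first order. This contradicts optimality.

Fix $\lambda>0$. For small $d>0$, replace the path from $0$ to $d(1+\lambda e^{i\omega})$ in $A+de_1$ by the chord. Since the origin is not a leaf of $A$, this changes $G$ by $o(d)$, by \eqref{local}. The deficit of the new set is non-negative, so \eqref{transl} gives
$$
\gamma\,(|1+\lambda e^{i\omega}|-\lambda)\ge1.
$$
Letting $\lambda\to\infty$ we get $\gamma\cos\omega\ge1$. By \eqref{pinch} and \eqref{Phia}, $\cos\omega\ge(1+\nu^2)/(1+3\nu^2)$. Hence $\cos\omega>\frac13$ and $\sin^2\omega\le2(1-\cos\omega)\le4\nu^2$.

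\smallskip
We now use Cartesian coordinates $(y_1,y_2)$ in which the open segment is $S=(0,1)\times\{0\}$. Let $\mathcal V$ be the sector $|\arg y|<\pi-|\omega|$, which avoids $N$ and its mirror image. The function $w$ is analytic up to each side of $S$. By \eqref{hadamard}, either $\partial_2^2w^+=-\partial_2^2w^-$ on all of $S$, or $\partial_2^2w^+=\partial_2^2w^-$ on all of $S$.

\smallskip
{\it Step 3: the first alternative is impossible.}
In $\mathcal V\cap\{y_2>0\}$ let
$$
v(y):=w(y_1,y_2)+w(y_1,-y_2),\qquad Z:=\partial_2v-\tfrac12y_2\Delta v.
$$
The function $Z$ is harmonic and locally square integrable up to the positive $y_1$-axis. It vanishes on this axis, except possibly at the leaf. So its odd extension is harmonic in $\mathcal V$. On the axis $\partial_2Z=\frac12(\partial_2^2v-\partial_1^2v)$. This vanishes on $S$, and by analyticity on the whole positive axis. Hence $\partial_1^2w=\partial_2^2w$ at the points $(y_1,0)$ with $y_1>1$. The same then holds for the blow-down $a$, that is,
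$$
0=\psi_a''(\omega)+\tfrac34\psi_a(\omega)=\sin\tfrac\omega2\,\big(k_1\sin\omega+k_2(1+3\cos\omega)\big).
$$
Thus $|\sin\omega|=|\nu|(1+3\cos\omega)>2|\nu|$, contrary to Step 2.

\smallskip
{\it Step 4: the second alternative is impossible.}
The odd function $v(y):=w(y_1,y_2)-w(y_1,-y_2)$ is now of class $C^3$ across $S$, so it is biharmonic in $\mathcal V$ except possibly at the leaf. As $v\in H^2_{loc}(\mathcal V)$, $\Delta^2v$ is a multiple of a Dirac mass, and it vanishes because $v$ is odd. Since $\partial_2v=0$ on $S$, analyticity gives $\partial_2v=0$ on the positive axis. Therefore, along the whole ray $\theta=\omega$, we have $\partial_\theta w=0$, while $w$ and $\partial_\theta^2w$ have the same values on the two sides.

This ray and $N$ bound two sectors, with openings $\alpha=\pi\pm\omega<2\pi$. By the theory of corner singularities for the clamped plate \cite[Chapter 7]{G1}, there is $\e>0$ such that $|\nabla^jw|\le Cr^{3/2+\e-j}$ near the origin. At infinity $|\nabla^jw|\le Cr^{3/2-j}$, and $\nabla^2w$ grows at most like the inverse square root of the distance from the leaf. So for $\frac12<\lambda<\frac12+\e$ the Mellin transform
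$$
\hat w(\theta):=\int_0^\infty w(re^{i\theta})\,r^{-\lambda-2}dr
$$
is of class $C^2$ on the closure of each of the two angular intervals. There it solves $(\partial_\theta^2+(\lambda+1)^2)(\partial_\theta^2+(\lambda-1)^2)\hat w=0$.

Let $\varphi$ be the angle measured from $N$. The solutions vanishing to second order at $\varphi=0$ are spanned by $g:=\sin\lambda\varphi\,\sin\varphi$ and by its primitive $g_1$ with $g_1(0)=0$. We compute
$$
g'^2-gg''=\sin^2\lambda\varphi+\lambda^2\sin^2\varphi,\qquad g'g_1-g^2=\frac{\sin^2\lambda\varphi-\lambda^2\sin^2\varphi}{\lambda^2-1}.
$$
Since $\hat w'=0$ at $\varphi=\alpha$, the function $\hat w$ is a multiple of $g'(\alpha)g_1-g(\alpha)g$. So on the ray
$$
(\sin^2\lambda\alpha-\lambda^2\sin^2\omega)\,\hat w''=(\lambda^2-1)(\sin^2\lambda\alpha+\lambda^2\sin^2\omega)\,\hat w,\qquad\alpha=\pi\pm\omega.
$$
Up to sign, the determinant of these two equations is
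$$
2\lambda^2(\lambda^2-1)\sin^2\omega\,\sin2\lambda\pi\,\sin2\lambda\omega,
$$
which has only isolated zeros. Hence $\hat w(\omega)=0$ for an interval of values of $\lambda$, and $w=0$ on the ray. Passing to the blow-down we get $\psi_a(\omega)=\psi_a'(\omega)=0$, which contradicts \eqref{tip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonnest}]
If the theorem is false, after scaling we find $A_j\subset A_j'$ with
$$
\ell(A_j)=1,\qquad\ell(A_j')\to\infty,\qquad D(A_j)\to0,\qquad D(A_j')\to0.
$$
By Corollary~\ref{exist} we may assume that $A_j'\to A'$, where $A'$ contains an optimal set $A$. Fix $\varrho$ with $A\setminus N\subset B_\varrho$. We shall prove that $A'\cap B_\varrho$ is contained in a finite union of segments. Then the connected set $A$ is polygonal, contrary to Proposition~\ref{poly}.

By Theorem~\ref{unload}, $w_{A_j'}\to0$. Let $\tilde A_j\in\A$ coincide with $A_j'$ outside a fixed disc. By \eqref{local}, $G(\tilde A_j)-G(A_j')\to0$. As $D(\tilde A_j)\ge0$, we obtain
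\begin{equation}\label{steiner}
\ell(A_j')\le\ell(\tilde A_j)+o(1).
\end{equation}
Taking $\tilde A_j=N\cup(A_j'\setminus B_{2\varrho})\cup(\Pi\cap\partial B_{2\varrho})$, we see that $\huno(A_j'\cap B_{2\varrho})$ is bounded. By the coarea inequality there are radii $\varrho_j\in(\varrho,2\varrho)$ such that $A_j'\cap\partial B_{\varrho_j}$ has a bounded number of points. Every component of $A_j'\cap\overline B_{\varrho_j}$ contains one of these points. Up to a subsequence the radii $\varrho_j$ converge to some $\varrho'$, the number of components is constant, each component $F_j$ converges to a continuum $F$, and the sets $S_j:=F_j\cap\partial B_{\varrho_j}$ converge to a finite set $S\subset F$.

Suppose first that $F_j$ does not meet $N$. In \eqref{steiner} we may replace $F_j$ by any continuum in $\Pi$ containing $S$, joined to $S_j$ by short segments. By Go\l\c ab's theorem, $F$ is a shortest continuum containing $S$. Such a continuum is a finite union of segments (see \cite{PS}).

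If $F_j$ is the component which meets $N$, the same argument shows that $F$ minimizes $\huno(F\setminus N)$ among the continua containing $S$ and $N\cap\overline B_{\varrho'}$. Each component of $F\setminus N$ must then contain a point of $S$, and its closure is a shortest continuum joining its points of $S$ and one point of $N$. So $F$ is again a finite union of segments.
\end{proof}

\section{ESTIMATES IN THE BOUNDED BODY}\label{body}

We return to the problem in $\Om$. Multiplying $h$ by a non-zero constant only rescales time. So we may assume that the singular part of the potential $f$ of Lemma~\ref{dual} is a tip field $a$ normalized as in Section~\ref{opt}. To $K\in\K$ we associate $A:=K\cup N\in\A$, we write $\ell=\ell(K)=\ell(A)$, and we set
$$
D_\Om(K):=\gamma\,\ell(K)-R(K).
$$
Note that $t_*^{-2}=\sup_{K\ne K_0}R(K)/\ell(K)$. We fix an optimal set $A_*$ with $\ell(A_*)=1$. For small $L>0$ the set $K_L:=LA_*\cap\overline\Om$ belongs to $\K$, and $\ell(K_L)=L$.

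\begin{theorem}\label{est}
The set $\U$ is open and non-empty. Under the hypotheses of Theorem~\ref{main} we have $t_*=\gamma^{-1/2}$ and
\begin{align}
&D_\Om(K)\ge c\,\big(D(A)+\min\{\ell,\ell^p\}\big)&&\hbox{for every }K\in\K,\label{lower}\\
&D_\Om(K_L)\le CL^p&&\hbox{for small }L>0.\label{upper}
\end{align}
\end{theorem}

Let $Q_K$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle_\Om$, of $W_\Om(K_0)$ onto the complement of $W_\Om(K)$. Thus $R(K)=\|Q_Kf\|_\Om^2$.

\begin{lemma}\label{proj}
For small $L$ we have
$$
\|Q_{K_L}a-\phi_{LA_*}\|_\Om\le CL,\qquad\|Q_{K_L}a\|^2_\Om=\gamma L+O(L^2).
$$
\end{lemma}

\begin{proof}
Outside a large disc, $\phi_{A_*}$ is a solution with finite energy in the plane slit along $N$. In its expansion by separation of variables (see \cite{G2}) the leading term has degree $m-\frac32$. So $\|\phi_{A_*}\|^2_{\R^2\setminus B_r}=O(1/r)$. By scaling, $\phi:=\phi_{LA_*}$ satisfies $\|\phi\|_{\R^2\setminus B_{1/4}}\le CL$.

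The function $z:=\phi-Q_{K_L}a$ belongs to $W_\Om(K_L)$. Let $\chi\in C_c^\infty(B_{1/2})$ be equal to $1$ on $B_{1/4}$. Then $\chi z\in X(LA_*)$ is orthogonal to $\phi$, so that
$$
\|z\|_\Om^2=\langle\phi,z\rangle_\Om=\langle\phi,(1-\chi)z\rangle_\Om\le CL\|z\|_\Om.
$$
Finally $\|Q_{K_L}a\|_\Om^2=\|\phi\|^2_\Om-\|z\|_\Om^2=\gamma L+O(L^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est} in case {\rm(B)}]
Here $f=a$, and \eqref{upper} follows from Lemma~\ref{proj}. We use \eqref{betti} with $\chi=1$ on $B_2$ and $\chi=0$ outside $B_4$. By \eqref{poinc},
$$
G(A)=\B(w_A,a)=-\B(\phi_A,a)\le C\|\phi_A\|_{B_4\setminus B_2}.
$$
Hence $R(K)\le\|\phi_A\|_\Om^2\le G(A)-c\,G(A)^2$, that is, $D_\Om(K)\ge D(A)+c\,G(A)^2$. Since $D(A)+G(A)=\gamma\ell$, this implies \eqref{lower}. The value of $t_*$ follows from \eqref{lower} and \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{est} in case {\rm(A)}]
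The mixed problem for $K_0$ has singular exponents $\frac12,\frac32,\dots$ at the origin, and exponents at least $2$ at the vertices of $\Om$. By \cite[Theorems 4.4.3.7 and 5.1.3.5]{G1}, $u-\kappa r^{1/2}\sin(\theta/2)$ belongs to $W^{2,3}(\Om)\subset C^{1,1/3}(\overline\Om)$. This function and $\kappa$ depend continuously on $h\in C^2(\overline\Om)$. If $\kappa\ne0$, after normalization we have
$$
f=a-\beta x_2+v,\qquad v=0\ \hbox{on }K_0,\qquad|\nabla v|\le C|x|^{1/3},
$$
where $\beta$ has the sign of $\kappa b$.

\smallskip
{\it Step 1: expansion of $R$.}
With the notation of Lemma~\ref{far}, let
$$
\chi(x):=\sup_i\,\min\{1,(2-|x-y_i|/\ell_i)^+\}.
$$
Then $\chi=1$ on $A\setminus N$, the functions $\chi x_2$ and $\chi v$ are Lipschitz, and
$$
\|\chi x_2\|\le C\ell,\qquad\|\chi v\|_\Om\le C\big(\ell^{4/3}+D(A)\big).
$$
For the last estimate we treat separately the components contained in $A^\circ$, and use \eqref{circ} for the others. The function $w_A$ is non-negative and subharmonic, and $\langle a,\chi x_2\rangle=0$. Hence
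$$
\mu(A):=\langle\phi_A,\chi x_2\rangle=\int_{\{x_2>0\}}x_2\,d(\Delta w_A)\ge0.
$$
This quantity is homogeneous of degree $3/2$, and is lower semicontinuous with respect to $w_A$. It is positive if $A$ is optimal. Indeed, since $\gamma>1$, $w_A$ then vanishes somewhere in $\{x_2>0\}$, and cannot be harmonic there. By Corollary~\ref{exist}, $\mu(A)\ge c\,\ell^{3/2}$ when $D(A)/\ell$ is small. So for every $A$
\begin{equation}\label{mu}
c\,\ell^{3/2}-C\ell^{1/2}D(A)\le\mu(A)\le C\ell^{3/2}.
\end{equation}
Taking $\phi_A-\beta\chi x_2+\chi v$ in Lemma~\ref{dual}, we get for $\ell\le1$
\begin{equation}\label{expup}
R(K)\le G(A)-2\beta\mu(A)+C\ell^{11/6}+C\ell^{1/2}D(A).
\end{equation}
For $K=K_L$ we have $Q_Kx_2=Q_K(\chi x_2)$ and $Q_Kv=Q_K(\chi v)$, so Lemma~\ref{proj} gives
\begin{equation}\label{expL}
R(K_L)=\gamma L-2\beta\mu(A_*)L^{3/2}+O(L^{11/6}).
\end{equation}
This proves \eqref{upper}, and shows that $t_*^{-2}\ge\gamma$. If $\beta>0$, then \eqref{mu} and \eqref{expup} give $\ell_0>0$, locally uniform in $h$, such that
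\begin{equation}\label{small}
D_\Om(K)\ge\tfrac12D(A)+c\,\ell^{3/2}\qquad\hbox{for }\ell\le\ell_0.
\end{equation}

\smallskip
{\it Step 2: the set $\U$.}
Let $h\in\U$. For every $\ell_1>0$ we claim that
\begin{equation}\label{strict}
\sup\{R(K)/\ell(K):\ell(K)\ge\ell_1\}<t_*^{-2}.
\end{equation}
Otherwise a maximizing sequence has bounded length, because $R$ is bounded. By Lemma~\ref{dual} and Go\l\c ab's theorem, its limit $K$ satisfies $R(K)>0$ and $R(K)\ge t_*^{-2}\ell(K)$. So $K$ is a second minimizer of $\E(t_*,\cdot)$, which is excluded.

By \eqref{expup}, $R(K)\le\gamma\ell+C\ell^{3/2}$ for $\ell\le1$. Together with \eqref{strict} this gives $t_*^{-2}=\gamma$. Then \eqref{expL} forces $\beta>0$. Now \eqref{lower} follows from \eqref{small}, and from \eqref{strict} with $\ell_1=\ell_0$.

When $h$ is slightly perturbed, $\beta$ stays positive and \eqref{small} persists. So does the inequality $D_\Om(K)\ge c\,\ell$ for $\ell\ge\ell_0$, because $R$ changes uniformly little. Thus the perturbed datum satisfies $D_\Om(K)>0$ for all $K\ne K_0$, and it belongs to $\U$. Hence $\U$ is open.

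Finally, let $h$ be a smooth function equal to $r^{1/2}\sin(\theta/2)+bx_1$ on $\partial\Om\setminus K_0$, with $b>0$ small. Then $v=0$, and $\beta>0$ is small. For every $K$ we have $R(K)\le\|\phi_A-\beta\chi x_2\|^2$, so by \eqref{mu}
$$
D_\Om(K)\ge(1-C\beta\ell^{1/2})D(A)+\beta\ell^{3/2}(2c-C\beta\ell^{1/2}),
$$
with constants independent of $\beta$. This is positive if $0<\beta\ell^{1/2}\le c'$. For larger $\ell$ we have $D_\Om(K)\ge\gamma\ell-\|f\|_\Om^2>0$, provided $\beta$ is small. So $h\in\U$.
\end{proof}

\section{THE CASCADE OF JUMPS}\label{cascade}

In this section we prove Theorem~\ref{main}. We replace time by the parameter $s:=\gamma-t^{-2}$. It vanishes at $t_*$, and $s\asymp t-t_*$ for $t_*<t\le T$. We have
\begin{equation}\label{param}
\E(t,K)-\E(t,K_0)=t^2\big(D_\Om(K)-s\,\ell(K)\big).
\end{equation}
We write $\ell(s)$ for the length of the new crack at the time corresponding to $s$, and note that $pq=q+1$. We only consider time steps $\delta$ for which $t_*+\delta/2$ is a grid point, and we denote by $s_\delta\asymp\delta$ the corresponding value of $s$.

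\begin{lemma}\label{apriori}
Every quasi-static or discrete evolution equals $K_0$ for $t\le t_*$. There is $s_0>0$ such that every quasi-static evolution satisfies, for $0<s<s'\le s_0$,
\begin{gather}
c\,s^{pq}\le\ell(s)\le Cs^q,\label{bounds}\\
\ell(s')\ge M\ell(s)\quad\Longrightarrow\quad\ell(s)\le Cs'\ell(s').\label{gap}
\end{gather}
The discrete evolutions satisfy the same estimates for $s\ge s_\delta$, and $\ell(s_\delta)\asymp s_\delta^q$. The constants do not depend on the evolution or on $\delta$.
\end{lemma}

\begin{proof}
Since $E(K)\le E(K_0)$, condition (iii) gives $\E(t,K(t))\le\E(t,K_0)$. By \eqref{param} this means that
\begin{equation}\label{below}
D_\Om(K(t))\le s\,\ell(s).
\end{equation}
For a discrete evolution, the $i$-th increment of $\ell$ is at most $(i\delta)^2$ times the non-negative increment of $R$. Summing, we obtain \eqref{below} at the grid points. Condition (ii) also holds at these points.

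By \eqref{lower} and \eqref{below}, the crack is $K_0$ for $s\le0$. For small $s>0$ they give $\ell(s)\le Cs^q$ and $D(K(t)\cup N)\le Cs\,\ell(s)$. If $Cs_0\le\eta$, Theorem~\ref{nonnest} now yields \eqref{gap}.

Condition (ii), with the competitor $K(t)\cup K_L$, gives $R(K_L)-R(K(t))\le(\gamma-s)L$. Since $R(K(t))\le\gamma\ell(s)$, from \eqref{upper} we obtain
$$
\gamma\,\ell(s)\ge sL-CL^p.
$$
If $L$ is a small multiple of $s^q$, the right hand side is at least $c\,s^{pq}$. This proves \eqref{bounds}.

For $s\ge s_\delta$, the parameter of the last grid point is comparable to $s$. So the estimates extend to the piecewise constant discrete evolutions. Finally, the crack at $s=s_\delta$ minimizes \eqref{param} on the whole of $\K$. Comparing it with the same $K_L$ we get $-s\,\ell(s)\le CL^p-sL\le-c\,s^{q+1}$.
\end{proof}

We say that $s$ is a {\it large jump} if $\ell(s+)>M\ell(s-)$.

\begin{lemma}\label{jump}
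In the range of Lemma~\ref{apriori}, $\ell(s+)\asymp s^q$ at every large jump. If $l:=\ell(s+)$ is small enough, there is a first large jump $s'$ after $s$. It satisfies $s'\asymp l^{1/(pq)}$, and $l\le\ell\le Ml$ on $(s,s')$.
\end{lemma}

\begin{proof}
At a large jump $s$ (with $s>s_\delta$ in the discrete case), \eqref{bounds} and \eqref{gap} give $c\,s^{pq}\le\ell(s-)\le Cs\,\ell(s+)$. This proves the first assertion.

Let $s':=\sup\{\tau:\ell(\tau)\le Ml\}$, so that $s'>s$. By \eqref{bounds}, $s'\le Cl^{1/(pq)}<s_0$. For $\tau>s'$ we have $\ell(\tau)>Ml$, so \eqref{gap} and \eqref{bounds} give
$$
l\le C\tau\,\ell(\tau)\le C\tau^{pq}.
$$
Letting $\tau\searrow s'$ we obtain $s'\asymp l^{1/(pq)}$ and $\ell(s'+)\ge c\,l/s'\ge c\,l^{1/p}$. For small $l$ this exceeds $M^2l\ge M\ell(s'-)$. Thus $s'$ is a large jump, and there is none in $(s,s')$.
\end{proof}

In particular, suppose that $s$ is small and is either a large jump or $s_\delta$. Then the next large jump $s'$ satisfies
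\begin{equation}\label{rec}
\Big|\log\frac1s-p\log\frac1{s'}\Big|\le C,\qquad\hbox{and}\qquad\ell\asymp s^q\ \hbox{ on }(s,s').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The assertions on $\U$ are contained in Theorem~\ref{est}.

Consider a quasi-static evolution. Its large jumps are locally finite in $(0,s_0)$, because $\ell$ is positive and monotone there. They accumulate at $0$ by Lemma~\ref{jump} and \eqref{bounds}. We number them in a decreasing sequence $s_n$. By \eqref{rec}, $p^{-n}\log(1/s_n)$ converges to a limit $\Lambda$, and
$$
|\log(1/s_n)-\Lambda p^n|\le C/(p-1).
$$
We have $\Lambda>0$ since $s_n\to0$. Shifting the index we may assume $\Lambda\in[1,p)$. By Lemma~\ref{jump}, the sequence continues upwards until it reaches a threshold depending only on the data. Together with \eqref{rec}, this gives the estimates in (a).

The phase can be recognized as follows. Suppose that $\bar\Lambda\in[1,p)$, and that for all large $n$ there are points $\bar s_n$ with
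\begin{equation}\label{peak}
\bar s_n\asymp e^{-\bar\Lambda p^n},\qquad\ell(\bar s_n)\ge c\,\bar s_n^q.
\end{equation}
If $s_i\le\bar s_n<s_{i-1}$, then $c\,\bar s_n^q\le\ell(\bar s_n)\le Cs_i^q$, so $\bar s_n\asymp s_i$. Hence $|\bar\Lambda p^n-\Lambda p^i|\le C$. Letting $n\to\infty$, we see that $\bar\Lambda/\Lambda$ is an integer power of $p$, and therefore $\bar\Lambda=\Lambda$. In particular the phase is unique, and (a) is proved.

Now fix $\Lambda\in[1,p)$. Let $n_j$ be the integer part of $e^{\Lambda p^j}$, and let $\delta_j:=t_*/(n_j-\frac12)$. Then $t_*+\delta_j/2$ is a grid point, and $\log(1/s_{\delta_j})=\Lambda p^j+O(1)$. We apply \eqref{rec} repeatedly, starting from $s_{\delta_j}$. At each step the previous error is divided by $p$, so the errors remain bounded. Thus there are constants $C_1$ and $n_1$, independent of $j$, with the following property. For $n_1\le n<j$, the evolution $K_{\delta_j}$ has a large jump in $[C_1^{-1}e^{-\Lambda p^n},C_1e^{-\Lambda p^n}]$. Its length at $\bar s_n:=2C_1e^{-\Lambda p^n}$ is therefore at least $c\,\bar s_n^q$. By \eqref{below}, the same lower bound holds for the released energy $R$, with a different constant.

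Let $K$ be the limit of a subsequence of $K_{\delta_j}$. Such limits exist, and they are quasi-static evolutions. Since $R$ is continuous and $R\le\gamma\ell$, the evolution $K$ satisfies \eqref{peak} with $\bar\Lambda=\Lambda$. So its phase is $\Lambda$. This proves (b) and the first assertion of (c). Evolutions with different phases are different, so $K_\delta$ has no limit as $\delta\to0$.
\end{proof}

\begin{remark}\label{spread}
Fix $t>t_*$ close to $t_*$. As $\Lambda$ and $n$ vary, $\Lambda p^n$ takes all large real values. So we can choose the phase in such a way that $t_n-t_*\asymp t-t_*$, with either $t_n<t$ or $t_n>t$. By Theorem~\ref{main} we obtain two quasi-static evolutions with the same data, for which
$$
\ell(K(t))\asymp(t-t_*)^q\qquad\hbox{and}\qquad\ell(K(t))\asymp(t-t_*)^{q+1},
$$
respectively. Thus both bounds in \eqref{bounds} are attained at every time close to $t_*$.
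\end{remark}

\end{document}
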